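\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\title{Optimal Prior-free Guarantees in Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

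\begin{abstract}
For the repeated allocation of one good, \cite{Cs25} showed that each player can secure her fair floor against any collusion. This is the utility she would receive if everybody shared her prior, and no anonymous guarantee is higher for any prior.
We prove that the fair floor can be guaranteed in every matching market. More generally, for unit-demand players it can be guaranteed if and only if the assignable sets of goods form a matroid.
We implement it without transfers, up to a loss of $O(\sqrt T)$ in $T$ periods, even if nobody knows any prior. A second mechanism makes truthfulness an approximate equilibrium.
We also answer Cs\'oka's question on allocating $\ell$ goods.
\end{abstract}

\section{Introduction}

\cite{Cs25} constructed dynamic mechanisms in which a player can secure an expected utility level that depends only on her own prior, even when all other players act jointly against her.
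His lifting theorems reduce the design problem to a feasibility problem: one has to find target levels whose sum never exceeds the attainable welfare.
For one good and $n$ equally entitled players, the best target is the \emph{fair floor}. It is a $1/n$ share of the expected optimal welfare of $n$ independent players who all have the given prior.
Nothing higher can be promised, because the players may really all have that prior.

The feasibility proof replaces each value by its rank in the player's own distribution, which makes all players look alike.
This requires one-dimensional values.
If the goods are different machines, rooms or time slots, then a player's type is a vector, and there is no such rank.
The related work on robust guarantees has likewise concentrated on one resource per period \citep{GBI21,FBT25,LinSODA,LinITCS,LinSPEC,Cs26}.
This paper determines the best guarantee for markets with many different goods.

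Suppose that each player can use at most one good, and that the value vectors of the players are drawn independently from arbitrary priors $D_1,\dots,D_n$.
Let $W(D_1,\dots,D_n)$ be the expected value of an optimal assignment. We prove that
\begin{equation}\label{eq:main}
 W(D_1,\dots,D_n)\ \ge\ \frac1n\sum_{i=1}^n W(D_i,\dots,D_i).
\end{equation}
Thus the fair floor is feasible in every matching market.
If only certain sets of goods can be assigned together, then \eqref{eq:main} holds for all priors \emph{exactly when these sets form a matroid}. In every other market there is no best prior-free guarantee (Theorem~\ref{thm:main}).

The inequality has a stronger form that does not mention utilities.
Let each player choose any symmetric allocation rule for a market of $n$ independent copies of herself.
Then there is one rule for the actual market under which every player, at every type, receives every good with exactly the probability that her own rule prescribes (Theorem~\ref{thm:mix}).
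For one good this can be read off from the theorem of \cite{Border} or from the rank construction.
Border's theorem is not expected to extend much further \citep{GNR}, and our proof uses no description of the feasible reduced forms.

With transfers, the lifting theorem turns \eqref{eq:main} into an exact guarantee, also for Markovian values.
Without transfers, we give two mechanisms for bounded values that are independent across periods.
The first solves $2n+1$ assignment problems per period. It guarantees a truthful player her fair floor up to $\sqrt{8T\ln n}$, whatever the number $m$ of goods is. A player who does not know her own prior loses a further $O(\sqrt{mT})$.
In the second mechanism, the truthful strategies secure the fair floors up to $o(T)$ and also form an approximate equilibrium, at every profile of priors. This includes the report of the prior.
It gives robust equilibria in the sense of \cite{LinSODA} for matching markets.

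The literature following \cite{GBI21} measures a guarantee as a fraction of ideal utility.
In every matroidal market the fair floor is at least a $1-(1-1/n)^n$ fraction, which is the best worst-case factor already for one good.
The fair floor, however, is optimal for each prior separately.

For unequal weights there is in general no best target.
We give one that is within a factor $1-O(\sqrt\alpha)$ of every other nonnegative target at weight $\alpha$, and we show that this order is sharp.
We also answer Question~4.9 of \cite{Cs25}, on $\ell$ identical goods, in the affirmative.

In fair division with known preferences, the analogue of the fair floor is the unanimity or identical-preferences lower bound \citep{Moulin90,Bevia}.
For assignments with money it follows from the existence of envy-free allocations \citep{ADG}, and this is the case of \eqref{eq:main} in which all priors are point masses.
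Supporting prices do not explain the stochastic case, which fails for gross substitutes (Example~\ref{exa:gs}).
\cite{BM} prove the unanimity bound for submodular welfare functions of one-dimensional types.

The structure behind our proof comes from discrete convex analysis.
Lemma~\ref{lem:four} is the local exchange property of a valuated matroid \citep{Murota}, and its connection with tree metrics is known \citep{HM}.
The same structure underlies the Lorentzian polynomials of \cite{BH}; see also \cite{ACDEHW}.
Inequality \eqref{eq:main} is an additive counterpart of the Alexandrov--Fenchel inequalities for those polynomials.
We derive it directly from the matroid intersection theorem.

\section{Illustrative example: a market with two goods}\label{sec:example}

Three players share two goods, $a$ and $b$, and each player can use one good. The value vectors $(v(a),v(b))$ are independent across players, with priors
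\[
 D_1={\rm Uniform}\{(6,0),(0,6)\},\qquad
 D_2={\rm Uniform}\{(12,12),(0,0)\},\qquad
 D_3\equiv(6,3).
\]
Consider first the three markets in which all players have the same prior, and assign the goods efficiently and symmetrically.
Under $D_1$, a player receives the good she wants with probability $7/12$.
Under $D_2$, a player with positive values is served with probability $11/12$.
Under $D_3$, a player receives each good with probability $1/3$.
The fair floors are therefore $3.5$, $5.5$ and $3$. Their sum is $12$, and the optimal welfare of the actual market is $14.25$.

Familiar rules do not deliver these floors.
Allocating each good separately by ranks may give both goods to one player.
Letting the players choose in a random order serves player~2, when her values are positive, with probability at most $3/4$.

The following rule works. Let $e$ be the good that player~1 wants, and let $e'$ be the other good.
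\begin{enumerate}
 \item If player~2 has zero values, then player~1 receives $e$ and player~3 receives $e'$.
 \item Otherwise player~2 receives $e'$ with probability $11/12$. The good $e$ goes to player~1 with probability $1/6$ and to player~3 with probability $1/3$.
\end{enumerate}
Player~1 is served with probability $\frac12+\frac1{12}=\frac7{12}$, and player~3 receives each good with probability $\frac14+\frac1{12}=\frac13$.
So every player fares exactly as she would among copies of herself. Theorem~\ref{thm:mix} shows that such a rule always exists.

\subsection{A market with no best guarantee}

Suppose that a hall can be used either as two rooms, $a$ and $b$, or as one large room $c$.
There are two players, and a wanted room is worth $1$.
Player~1 wants $a$ or $b$ with equal probability, and player~2 wants $c$.
Their fair floors are $3/4$ and $1/2$, but their total utility never exceeds $1$.
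We will find this example inside every market that is not a matroid.

\section{The general setup}

There is a set $\N=\{1,\dots,n\}$ of $n\ge2$ players and a set $M$ of $m$ goods.
A \emph{market} is a nonempty family $\F$ of subsets of $M$ that is closed under taking subsets.
An \emph{assignment} $\pi$ gives each player $i$ a good $\pi_i\in M$ or nothing ($\pi_i=0$), so that the assigned goods are distinct and form a member of $\F$.

The market is \emph{matroidal} if $\F$ is a matroid. That is, whenever $A,B\in\F$ and $|A|<|B|$, some $e\in B\setminus A$ satisfies $A\cup\{e\}\in\F$.
An ordinary matching market has $\F=2^M$, and a good with several seats is represented by several goods.
Nested capacity limits, for example on machines, racks and sites, also give matroids.

\paragraph{Utilities.}
A \emph{value vector} is an element $v\in\R_{\ge0}^M$, with the convention $v(0)=0$.
A \emph{prior} is a distribution of value vectors with finite mean. Its coordinates may be arbitrarily dependent.
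For a list of value vectors of any length $k$, let
\[
 W(v_1,\dots,v_k)=\max_\pi\sum_{i=1}^k v_i(\pi_i).
\]
When some arguments are priors, we draw them independently and take the expectation.
We write $\lambda D$ for the law of $\lambda v$ where $v\sim D$, and $w_k(D)=W(D,\dots,D)$ with $k$ arguments.
The \emph{fair floor} is
\[
 f_n(D)=w_n(D)/n .
\]

We use two elementary facts. First, $w_k(D)$ is nondecreasing in $k$, and
\begin{equation}\label{eq:drop}
 w_j(D)\ge \tfrac jk\,w_k(D)\qquad(0\le j\le k),
\end{equation}
because an optimal assignment can be restricted to $j$ randomly chosen players.
Second, $W$ is $1$-Lipschitz in each value vector with respect to $\|\cdot\|_\infty$.
Every prior can be coupled with a finitely supported one so that $\E\|v-v'\|_\infty$ is arbitrarily small. Hence it suffices to prove our welfare inequalities for finitely supported priors.

\paragraph{Timing and strategies.}
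In the repeated market, the goods are assigned afresh in periods $t=1,\dots,T$.
In period $t$, player $i$ privately observes $v_{i,t}\sim D_i$. These vectors are independent across players and, except where we speak of Markovian values, across periods.
The players send messages simultaneously, and then the mechanism randomizes and chooses an assignment.
The utility $U_i$ is the total value that player $i$ receives, plus her transfers if there are any. Transfers sum to zero.

A strategy of player $i$ \emph{secures} a level if $\E U_i$ is at least that level against every joint strategy of the others.
As in \cite{Cs25}, the others may know $D_i$ and the whole past, including her past values. They do not see $v_{i,t}$ before sending their period-$t$ messages.

\section{The fair floor in matroidal markets}

\begin{Def}
A {\bf target} $g$ assigns a real number to each prior. It is {\bf feasible} if $\sum_{i\in\N} g(D_i)\le W(D_1,\dots,D_n)$ for all priors $D_1,\dots,D_n$.
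\end{Def}

Suppose that a mechanism lets every player with any prior $D$ secure $Tg(D)$. All players may use their securing strategies at once, so $g$ is feasible.
Taking equal priors gives $g\le f_n$.
The main result says when this bound is attained.
Sets of more than $n$ goods are never assigned, so we delete them from $\F$. This turns a matroid into a matroid.

\begin{Theorem}[Feasibility of the fair floor]\label{thm:main}
For a market $\F$ whose members have at most $n$ elements, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $\F$ is a matroid.
 \item The fair floor $f_n$ is feasible, that is, \eqref{eq:main} holds for all priors.
 \item For all priors, some randomized assignment rule without transfers gives every player $i$ expected utility $f_n(D_i)$.
 \item There is a feasible target that is pointwise at least as large as every feasible target.
\end{enumerate}
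\end{Theorem}

\subsection{Two players at a time}

In this subsection, $\F$ is any matroid and $R$ is any finite list of value vectors.
We use the matroid intersection theorem of \cite{Edmonds}: a vector that lies in the independent-set polytopes of two matroids is a convex combination of indicator vectors of common independent sets.

\begin{Lemma}[Four-point inequality]\label{lem:four}
Let $u_1,\dots,u_4$ be value vectors, not necessarily distinct, and let $K_{ij}=W(u_i,u_j,R)$. Then
\[
 K_{12}+K_{34}\le\max\{K_{13}+K_{24},\ K_{14}+K_{23}\}.
\]
\end{Lemma}

\begin{proof}
Take four players with the vectors $u_1,\dots,u_4$, and one player for each entry of $R$.
Divide them into groups: $\{1,2\}$, $\{3,4\}$, and a singleton for each entry of $R$.
We define two matroids on the pairs $(i,e)$, where $i$ is a player and $e\in M\cup\{0\}$.
In the first, a set of pairs is independent if it has at most one pair from each group.
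In the second, it is independent if its nonzero goods are distinct and form a member of $\F$.

Let $A$ be an optimal assignment for players $1,2$ and $R$, written as a set with one pair for each of these players.
Let $B$ be the same for players $3,4$ and $R$.
The vector $x=(\one_A+\one_B)/2$ lies in the polytope of the second matroid by convexity.
It has total weight exactly $1$ on each group, so it also lies in the polytope of the first.
Hence $x=\E\one_C$ for a random common independent set $C$.

Almost surely, $C$ has exactly one pair from each group.
Each of the players $1,\dots,4$ appears in $C$ with probability $1/2$.
Therefore, for some $\rho\in[0,1]$, the combinations $\{1,3\}$ and $\{2,4\}$ appear with probability $\rho/2$ each, and $\{1,4\}$ and $\{2,3\}$ appear with probability $(1-\rho)/2$ each.
The set $C$ is an assignment for the players appearing in it, and its expected value is $(K_{12}+K_{34})/2$. Thus
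\[
 K_{12}+K_{34}\le \rho\,(K_{13}+K_{24})+(1-\rho)(K_{14}+K_{23}).\qedhere
\]
\end{proof}

The welfare that two new players lose by competing with each other is
\[
 H_R(u,v)=W(u,R)+W(v,R)-W(u,v,R)-W(R).
\]

\begin{Lemma}[Positive semidefiniteness]\label{lem:psd}
We have $H_R\ge0$. Moreover, for every finitely supported real function $h$ on the value vectors,
\[
 \sum_{u,v}h(u)h(v)H_R(u,v)\ge0 .
\]
\end{Lemma}

\begin{proof}
A player with the zero vector does not affect $W$. So Lemma~\ref{lem:four}, applied to $(u,v,z,0)$, gives
\[
 W(u,v,R)+W(z,R)\le\max\{W(u,z,R)+W(v,R),\ W(v,z,R)+W(u,R)\}.
\]
Subtracting both sides from $W(u,R)+W(v,R)+W(z,R)-W(R)$, we get
\begin{equation}\label{eq:ultra}
 H_R(u,v)\ge\min\{H_R(u,z),H_R(z,v)\}.
\end{equation}
Since $H_R(\cdot,0)=0$, the choice $z=0$ shows that $H_R\ge0$.

Fix $s\ge0$. By \eqref{eq:ultra}, the symmetric relation $H_R(u,v)>s$ is transitive.
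It is therefore an equivalence relation on the vectors that are related to anything.
Let $\mathcal C_s$ be the set of its classes. Then
\[
 \sum_{u,v}h(u)h(v)\,\one\{H_R(u,v)>s\}=\sum_{C\in\mathcal C_s}\Big(\sum_{u\in C}h(u)\Big)^2\ge0 .
\]
Integrating over $s\ge0$ proves the claim.
\end{proof}

\begin{Proposition}\label{prop:ineq}
Inequality \eqref{eq:main} holds in every matroidal market.
\end{Proposition}

\begin{proof}
We may assume that the priors have finite support.
Apply Lemma~\ref{lem:psd} to the difference $h$ of the probability mass functions of $D_i$ and $D_j$.
Since $\sum_u h(u)=0$, only the term $-W(u,v,R)$ contributes, and we obtain
\begin{equation}\label{eq:pair}
 2W(D_i,D_j,R)\ge W(D_i,D_i,R)+W(D_j,D_j,R).
\end{equation}
By averaging, this also holds when $R$ is a list of priors.

For nonnegative integers $k=(k_1,\dots,k_n)$ with sum $n$, let $W[k]$ be the expected optimal welfare when $k_i$ players have the prior $D_i$. Put
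\[
 G(k)=W[k]-\sum_i k_i f_n(D_i).
\]
Write $e_i$ for the $i$th unit vector. Then $G(ne_i)=0$. If $i\ne j$ and $k_i,k_j\ge1$, then \eqref{eq:pair} gives
\[
 2G(k)\ge G(k+e_i-e_j)+G(k-e_i+e_j).
\]
Among the minimizers of $G$, choose $k$ with the largest $\sum_i k_i^2$.
If $k$ had two positive coordinates, then both vectors on the right would be minimizers, and one of them would have a larger sum of squares.
Hence $k=ne_i$ for some $i$, and $\min G=0$. In particular $G(1,\dots,1)\ge0$, which is \eqref{eq:main}.
\end{proof}

\subsection{Mixing symmetric rules}

Let the players have independent types $\theta_i\sim\mu_i$ in arbitrary probability spaces.
A \emph{rule} maps type profiles measurably to lotteries over assignments.
The \emph{reduced form} of player $i$ is the function $x_i$, with values in $[0,1]^M$, given by $x_i(\theta_i)_e=\P(\pi_i=e\mid\theta_i)$. It is defined up to null sets.
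We call $x$ a \emph{symmetric reduced form for $\mu$} if some rule for $n$ players, all with type distribution $\mu$, gives each of them the reduced form $x$.

\begin{Theorem}[Mixing]\label{thm:mix}
In a matroidal market, let $x_i$ be a symmetric reduced form for $\mu_i$, for each $i\in\N$.
Then some rule for the type distributions $\mu_1,\dots,\mu_n$ has the reduced forms $x_1,\dots,x_n$.
\end{Theorem}

\begin{proof}
The rules form a convex and weak* compact subset of a finite power of $L^\infty(\prod_i\mu_i)$.
Taking reduced forms is linear and weak* continuous. So the set $C$ of attainable profiles of reduced forms is convex and weak* compact.
Suppose that $(x_1,\dots,x_n)\notin C$. By separation, there are integrable $\R^M$-valued functions $c_i(\theta_i)$ with
\[
 \sum_i\E[c_i\cdot x_i]>\max_{y\in C}\sum_i\E[c_i\cdot y_i].
\]
Let $D_i$ be the law of the coordinatewise positive part of $c_i(\theta_i)$.
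The right side equals $W(D_1,\dots,D_n)$, because a good with a negative coefficient can be withheld.
The symmetric rule behind $x_i$ shows that $n\,\E[c_i\cdot x_i]\le w_n(D_i)$.
So the left side is at most $\sum_i f_n(D_i)$, contradicting Proposition~\ref{prop:ineq}.
\end{proof}

For a prior $D$, consider the rule that picks a uniformly random optimal assignment for $n$ players with this prior, and let $x_D$ be its symmetric reduced form.
Then $\E_{v\sim D}[v\cdot x_D(v)]=f_n(D)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:mix} with $x_i=x_{D_i}$ shows that (i) implies (iii), and (iii) clearly implies (ii).

Every feasible target is at most $f_n$.
For each $D$, the target that equals $f_n(D)$ at $D$ and zero elsewhere is feasible by \eqref{eq:drop}.
So $f_n$ is the pointwise supremum of the feasible targets, and (ii) is equivalent to (iv).

It remains to show that (ii) fails if $\F$ is not a matroid.
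Choose $A,B\in\F$ with $|A|<|B|$ that violate the matroid condition, with $|A\setminus B|$ as small as possible.
Since $\F$ is closed under subsets, $A\not\subseteq B$. Pick $c\in A\setminus B$ and let $I=A\setminus\{c\}$.
By minimality, $I$ can be extended within $\F$ by some $a\in B\setminus I$, and then $I\cup\{a\}$ can be extended by a further $b\in B$.
Both $a$ and $b$ lie in $B\setminus A$. Hence
\[
 I\cup\{c\},\ I\cup\{a,b\}\in\F,\qquad I\cup\{a,c\},\ I\cup\{b,c\}\notin\F .
\]
In particular $|I|+2\le n$.

Let $u_e$ be the indicator vector of $I\cup\{e\}$.
Let $D_1$ be uniform on $\{u_a,u_b\}$, and let $D_j\equiv u_c$ for $j\ge2$.
Then $w_n(D_1)=|I|+2-2^{1-n}$ and $w_n(D_j)=|I|+1$, so the floors sum to more than $|I|+1$.
In the actual market, the goods assigned with positive value form a proper subset of $I\cup\{a,c\}$ or of $I\cup\{b,c\}$.
So the welfare is at most $|I|+1$.
\end{proof}

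\subsection{Transfers, ideal utility, and larger demands}

Theorem~4.4 of \cite{Cs25} is the following lifting theorem. Let each player have a target level that depends on her weight and her initial type.
Suppose that, for all weights summing to one and all initial types, these levels sum to at most the optimal expected welfare.
Then there is a mechanism with balanced transfers, not depending on the true initial types, in which each player secures her level by truthful reporting.

\begin{Corollary}[Markovian values]\label{cor:tu}
In a matroidal market, let the players' types follow independent Markov chains that the assignments do not affect.
Let the prior $D_t(\theta)$ be the law of a player's period-$t$ value vector given her initial type $\theta$.
Then a prior-free mechanism with balanced transfers lets every player secure $\sum_{t=1}^T f_n(D_t(\theta))$.
No mechanism offers all players of type $\theta$ a higher level.
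\end{Corollary}

\begin{proof}
Use this level at weight $1/n$, and the level zero at all other weights.
At most $n$ players have weight $1/n$. Apply \eqref{eq:main} to them in each period, adding zero-valued players if necessary, and then apply the lifting theorem.
If all $n$ players have type $\theta$, then their levels exhaust the optimal welfare.
\end{proof}

Define the \emph{ideal utility} $v^\star(D)$ as the supremum of $\E_{v\sim D}[v\cdot x(v)]$ over the functions $x\ge0$ such that $\sum_e x(v)_e\le1$ and $n\,\E[x(v)]$ lies in the convex hull of $\{\one_S:S\in\F\}$.
This is what a player could obtain from a $1/n$ share of the supply if she never met a competitor.
For one good it is the benchmark of \cite{GBI21}.

\begin{Proposition}\label{prop:ideal}
In every matroidal market, $\big(1-(1-1/n)^n\big)\,v^\star(D)\le f_n(D)\le v^\star(D)$.
\end{Proposition}

The proof is a standard correlation-gap argument and is given in Appendix~\ref{app}.
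The next example shows that unit demand cannot be weakened to gross substitutes.

\begin{Example}\label{exa:gs}
Two players share two identical goods, and each wanted unit is worth $1$.
Player~1 always wants one unit. Player~2 wants both units or none, with equal probability.
The fair floors are $1$ and $3/4$, but the optimal welfare is $3/2$.
\end{Example}

\section{Unequal weights}

In this section $\F$ is any matroid, the number of players is arbitrary, and the players have weights $\alpha_i>0$ with sum one. Players of weight zero get the target zero and are omitted.
Following \cite{Cs25}, a weighted target $g$ is \emph{universally feasible} if $\sum_i g(\alpha_i,D_i)\le W(D_1,\dots,D_n)$ always holds.

For a finite measure $y$ on the value vectors, let $\Pi_y$ be a Poisson random list with intensity $y$, and put $\Phi(y)=\E\,W(\Pi_y)$.
For matroid rank functions, the next lemma is due to \cite{DRY}.

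\begin{Lemma}\label{lem:poisson}
The function $\Phi$ is concave on the finitely supported measures.
\end{Lemma}

\begin{proof}
Fix a finite support. The list $\Pi_y$ contains independent ${\rm Poisson}(y_u)$ numbers of copies of the vectors $u$.
The function $W$ is bounded on such lists, so we may differentiate term by term. This gives
\[
 \frac{\partial\Phi}{\partial y_u}=\E\big[W(u,\Pi_y)-W(\Pi_y)\big],\qquad
 \frac{\partial^2\Phi}{\partial y_u\,\partial y_v}=-\E\,H_{\Pi_y}(u,v).
\]
The Hessian is negative semidefinite by Lemma~\ref{lem:psd}.
\end{proof}

\begin{Theorem}[The Poisson floor]\label{thm:weights}
Let $f^{\rm P}(\alpha,D)=\alpha\,\E\,w_N(D)$, where $N\sim{\rm Poisson}(1/\alpha)$.
Then $f^{\rm P}$ is universally feasible, and every nonnegative universally feasible target $g$ satisfies
\[
 f^{\rm P}(\alpha,D)\ge\big(1-\alpha-\tfrac12\sqrt\alpha\big)\,g(\alpha,D).
\]
\end{Theorem}

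\begin{proof}
For feasibility we may assume finite supports. Let $\mu_i$ denote $D_i$ regarded as an intensity measure.
Since $H\ge0$, the marginal contribution of a player can only fall when other players are added. Hence, for every list $R$,
\[
 \E\,W(\Pi_{\mu_i},R)-W(R)\le\E\sum_{u\in\Pi_{\mu_i}}\big(W(u,R)-W(R)\big)=W(D_i,R)-W(R).
\]
Replace the players by independent Poisson lists one at a time, and then apply Lemma~\ref{lem:poisson}:
\[
 W(D_1,\dots,D_n)\ge\Phi\Big(\sum_i\mu_i\Big)\ge\sum_i\alpha_i\,\Phi(\mu_i/\alpha_i)=\sum_i f^{\rm P}(\alpha_i,D_i).
\]

Now let $k=\lfloor1/\alpha\rfloor$. Take $k$ players with weight $\alpha$ and prior $D$, and give any remaining weight to a zero-valued player.
This shows that $g(\alpha,D)\le w_k(D)/k$.
By \eqref{eq:drop} and monotonicity, $w_N(D)\ge\min\{N,k\}\,w_k(D)/k$. Finally,
\[
 \alpha\,\E\min\{N,k\}=1-\alpha\,\E(N-k)^+\ge1-\alpha-\tfrac\alpha2\,\E|N-1/\alpha|\ge1-\alpha-\tfrac12\sqrt\alpha .\qedhere
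\]
\end{proof}

\begin{Proposition}[Sharpness]\label{prop:sharp}
There is a constant $c>0$ with the following property for every $k\ge1$.
In the matching market with $2k$ goods, no universally feasible target $f$ satisfies $f(\alpha,D)\ge(1-c\sqrt\alpha)\,g(\alpha,D)$ for all nonnegative universally feasible $g$, all $D$, and both $\alpha=\frac1{2k}$ and $\alpha=\frac1{4k}$.
\end{Proposition}

The proof is given in Appendix~\ref{app}.

\subsection{Allocating \texorpdfstring{$\ell$}{l} identical goods}

For a distribution $D$ on $\R_{\ge0}$ with finite mean and distribution function $F$, the weighted single-good floor of \cite{Cs25} is
\[
 \varphi(\alpha,D)=\int_0^1F^{-1}(u)\,u^{1/\alpha-1}\dd u=\int_0^\infty\alpha\big(1-F(s)^{1/\alpha}\big)\dd s .
\]
His Question~4.9 asks whether $\varphi(\min\{1,\ell\alpha\},\cdot)$, summed over the periods, is universally feasible when at most $\ell$ players are served in each period.
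We prove this for every matroid constraint on the served players.

\begin{Theorem}\label{thm:ell}
Let $\mathcal I$ be a matroid on $\N$, let $I$ be a random member of $\mathcal I$, and suppose that $p_i=\P(i\in I)>0$ for all $i$.
For independent scalar values $V_i\sim D_i$,
\[
 \E\max_{S\in\mathcal I}\sum_{i\in S}V_i\ \ge\ \sum_{i\in\N}\varphi(p_i,D_i).
\]
In particular, Question~4.9 of \cite{Cs25} has a positive answer.
\end{Theorem}

\begin{proof}
Let $r$ be the rank function of $\mathcal I$.
Consider the market with $M=\N$ and $\F=\mathcal I$, and put intensity $y_i$ on the $i$th unit vector.
Then $\Phi(y)=\E\,r(S)$, where $S$ contains each $i$ independently with probability $1-e^{-y_i}$.
Define the random vector $Y$ by $Y_i=\one\{i\in I\}\,y_i/p_i$. Its mean is $y$, and its support is an independent set. By Lemma~\ref{lem:poisson},
\[
 \Phi(y)\ge\E\,\Phi(Y)=\E\sum_{i\in I}\big(1-e^{-y_i/p_i}\big)=\sum_ip_i\big(1-e^{-y_i/p_i}\big).
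\]
Let $F_i$ be the distribution function of $D_i$. Take $e^{-y_i}=F_i(s)$, passing to the limit if $F_i(s)=0$. We get
\[
 \E\,r(\{i:V_i>s\})\ge\sum_ip_i\big(1-F_i(s)^{1/p_i}\big).
\]
By the greedy algorithm, $\max_{S\in\mathcal I}\sum_{i\in S}V_i=\int_0^\infty r(\{i:V_i>s\})\dd s$. So integration over $s$ proves the inequality.

The vector $p_i=\min\{1,\ell\alpha_i\}$ lies in $[0,1]^n$ and has sum at most $\ell$. It is therefore the vector of marginals of a random set with at most $\ell$ elements.
Apply the inequality in each period, with $\mathcal I=\{S:|S|\le\ell\}$.
\end{proof}

\section{Prior-free mechanisms without transfers}

We return to equal weights. In this section the market is matroidal and all value vectors lie in $[0,1]^M$.
Both mechanisms reveal the reports one at a time and record the effect of each report, as in \cite{Safronov} and \cite{CLRT}.

\subsection{A mechanism that needs no known priors}

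The first mechanism keeps one account $Q_i$ per player, which records how much she is owed.
It uses the exponential weights of \cite{FS}, applied to reduced forms by \cite{BGM}.
As in \cite{LinSPEC}, the effects of the reports are estimated by sampling.

\bigskip\noindent
\textbf{Mechanism.}
Let $\eta=\sqrt{(\ln n)/(2T)}$, and start with $Q_i=0$. In each period:
\begin{enumerate}
 \item Set $\lambda_i=e^{\eta Q_i}/\sum_je^{\eta Q_j}$.
 \item Each player submits a value report $\widehat v_i\in[0,1]^M$ and a \emph{forecast} $\widehat D_i$, which is a distribution on $[0,1]^M$.
 \item Carry out an assignment $\pi$ that maximizes $\sum_i\lambda_i\widehat v_i(\pi_i)$.
 \item For each $i$, draw independent samples $\xi_i^1,\dots,\xi_i^n$ from $\widehat D_i$. For $k=0,\dots,n$, let
 \[
  Y_k=W\big(\lambda_1\widehat v_1,\dots,\lambda_k\widehat v_k,\ \lambda_{k+1}\xi_{k+1}^1,\dots,\lambda_n\xi_n^1\big).
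 \]
 \item Add to $Q_i$ the amount
 \begin{equation}\label{eq:q}
  q_i=\frac1nW(\xi_i^1,\dots,\xi_i^n)-\widehat v_i(\pi_i)+\frac{Y_i-Y_{i-1}}{\lambda_i}.
 \end{equation}
\end{enumerate}
A period requires $n$ samples from each forecast and $2n+1$ optimal assignments. These are weighted matroid intersection problems, so they can be solved in polynomial time.

\begin{Theorem}\label{thm:ntu}
The mechanism has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
 \item By reporting her true values and forecasting $D_i$, player $i$ secures
 \[Tf_n(D_i)-\sqrt{8T\ln n}.\]
 \item By reporting her true values and forecasting the empirical distribution of her earlier values (anything in period $1$), she secures $Tf_n(D_i)-\sqrt{8T\ln n}-C\sqrt{mT}$, where $C$ is an absolute constant.
 \item If all players act as in \textup{(a)}, then no assignment policy raises the expected utility of every player by more than $\sqrt{8T\ln n}$.
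\end{enumerate}
\end{Theorem}

\begin{proof}
We first bound the accounts under arbitrary strategies.
Since $W$ is $1$-Lipschitz, $|Y_i-Y_{i-1}|\le\lambda_i$, and so $|q_i|\le2$.
By Hoeffding's lemma, one period increases $\ln\sum_je^{\eta Q_j}$ by
\[
 \ln\sum_j\lambda_je^{\eta q_j}\le\eta\,\lambda\cdot q+2\eta^2 .
\]
Sum this over the periods, and use $(\ln n)/\eta+2\eta T=\sqrt{8T\ln n}$. The final balance of every player $i$ satisfies
\begin{equation}\label{eq:hedge}
 Q_i\le\sqrt{8T\ln n}+\sum_{t=1}^T\lambda_t\cdot q_t .
\end{equation}
By step~3, $\sum_j\lambda_j\widehat v_j(\pi_j)=Y_n$. So the sum $\lambda\cdot q$ telescopes, and the value reports cancel:
\[
 \lambda\cdot q=\sum_j\frac{\lambda_j}nW(\xi_j^1,\dots,\xi_j^n)-Y_0 .
\]
Given the past and the current messages, its expectation is
\begin{equation}\label{eq:drift}
 \sum_jf_n(\lambda_j\widehat D_j)-W(\lambda_1\widehat D_1,\dots,\lambda_n\widehat D_n).
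\end{equation}
This is at most zero by \eqref{eq:main}. Hence $\E Q_i\le\sqrt{8T\ln n}$.

Next we relate the account of a truthful player to her utility.
For $p\in[0,1]^M$, let $\phi_p(v)=\max_{e\in M}(v(e)-p(e))^+$.
For every list $R$ and every $\lambda>0$ there is a $p$ such that
\begin{equation}\label{eq:price}
 W(\lambda v,R)=W(R)+\lambda\phi_p(v)\qquad(v\in[0,1]^M).
\end{equation}
Indeed, let $L(e)\in[0,\infty]$ be the welfare that $R$ loses when $e$ is reserved for the new player, and take $p(e)=\min\{1,L(e)/\lambda\}$.
Put $d(D,D')=\sup_p|\E_D\phi_p-\E_{D'}\phi_p|$.
Changing the $n$ arguments of $w_n$ one at a time and using \eqref{eq:price}, we get $|f_n(D)-f_n(D')|\le d(D,D')$.

Suppose that player $i$ reports her true values and that her forecast $\widehat D_{i,t}$ depends only on the past.
By \eqref{eq:price}, the last term of \eqref{eq:q} is $\phi_p(v_{i,t})-\phi_p(\xi_i^1)$.
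Here $p$ is determined by the past and by the other players' messages and samples.
Conditional on all of these, $v_{i,t}\sim D_i$ and $\xi_i^1\sim\widehat D_{i,t}$.
So the last term of \eqref{eq:q} has conditional mean at least $-d(D_i,\widehat D_{i,t})$. The first term has conditional mean at least $f_n(D_i)-d(D_i,\widehat D_{i,t})$.
Summing \eqref{eq:q} over the periods gives
\begin{equation}\label{eq:utility}
 \E U_i\ge Tf_n(D_i)-\E Q_i-2\sum_{t=1}^T\E\,d(D_i,\widehat D_{i,t}).
\end{equation}
This proves (a).

The functions $\phi_p$ take values in $[0,1]$, and $\|\phi_p-\phi_{p'}\|_\infty\le\|p-p'\|_\infty$.
So for $0<\delta\le1$ they have a uniform $\delta$-net of size at most $(2/\delta)^m$.
For the empirical distribution $\widehat D$ of $s$ independent samples from $D_i$, Dudley's entropy bound \citep[see][]{VW} gives
\[
 \E\,d(D_i,\widehat D)\le\frac{C_1}{\sqrt s}\int_0^1\sqrt{1+m\ln(2/\delta)}\dd\delta\le C_2\sqrt{m/s},
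\]
with absolute constants $C_1$ and $C_2$. Also $d\le1$ in the first period. Now (b) follows from \eqref{eq:utility}.

For (c), let $Tu$ be the expected utility vector of any policy. Choose $i$ minimizing $u_i-f_n(D_i)$, and call this minimum $\sigma$.
We have $\lambda\cdot u\le W(\lambda_1D_1,\dots,\lambda_nD_n)$ for all $\lambda\ge0$, so \eqref{eq:drift} is at most $-\sigma$.
Then \eqref{eq:hedge} and \eqref{eq:utility} give $\E U_i\ge Tu_i-\sqrt{8T\ln n}$.
\end{proof}

\begin{Note}
The mechanism can compute the forecasts in \textup{(b)} from the earlier reports, and then the players only report their values.
For unequal weights, replace the first term of \eqref{eq:q} by $f^{\rm P}(\alpha_i,\widehat D_i)$.
This number lies in $[0,1]$ and scales linearly with the values, so \textup{(a)} holds for the Poisson floor with the same proof.
With scalar reports, the same applies to the target $\varphi(\min\{1,\ell\alpha_i\},\cdot)$ for $\ell$ identical goods.
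\end{Note}

\subsection{A mechanism with a truthful equilibrium}

The strategies in Theorem~\ref{thm:ntu} bound each player's utility in every equilibrium, but they need not form an equilibrium themselves.
Theorem~\ref{thm:mix} allows us to remove the incentive to misreport.
We treat each player exactly as she would be treated among copies of her reported prior. Among copies of herself, she cannot do better than the efficient rule.
The frequency test below comes from \cite{JS}, and the use of simulated reports after a failed test comes from \cite{ET}.

\bigskip\noindent
\textbf{Mechanism.}
Fix a finite set $\Theta\subset[0,1]^M$ with $\kappa$ elements, and let $B=\sqrt{2T\ln(2(n+\kappa)T)}$.
Before the first period, each player reports a prior $\widehat D_i$ on $\Theta$.
Using Theorem~\ref{thm:mix}, fix a rule $\chi$ for these priors with the reduced forms $x_{\widehat D_i}$.
For a profile $z$ of value vectors, let $u_j(z)$ be the expectation of $z_j(\pi_j)$ under $\chi(z)$. With priors as arguments again denoting expectations, put
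\[
 \gamma^{i\to j}(z)=u_j(z_1,\dots,z_i,\widehat D_{i+1},\dots,\widehat D_n)-u_j(z_1,\dots,z_{i-1},\widehat D_i,\dots,\widehat D_n).
\]
In period $t$, player $i$ reports a vector $z_{i,t}$ in the support of $\widehat D_i$, and the goods are assigned by $\chi(z_t)$.
She has $n+\kappa$ accounts, which start at zero and increase by
\[
 \gamma^{i\to j}(z_t)\quad(j\in\N)\qquad\text{and}\qquad\one\{z_{i,t}=\theta\}-\widehat D_i(\theta)\quad(\theta\in\Theta).
\]
Once one of them leaves $[-B,B]$, she is \emph{suspended}. In every later period, $z_{i,t}$ is then a fresh sample from $\widehat D_i$, drawn after the other players have reported.

\begin{Theorem}\label{thm:eq}
Let $\eps=(n+\kappa)(B+1)$, and let the priors be supported on $\Theta$.
\begin{enumerate}[label=\textup{(\alph*)}]
 \item By reporting her prior and her values truthfully, player $i$ secures $Tf_n(D_i)-\eps$.
 \item If the other players are truthful, then every strategy of player $i$ gives $\E U_i\le Tf_n(D_i)+\eps$.
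\end{enumerate}
Hence truthfulness is a $2\eps$-Nash equilibrium at every profile of priors, even if the players know each other's priors.
\end{Theorem}

\begin{proof}
We condition on the reported priors. All account increments lie in $[-1,1]$.
The increments of player $j$ have conditional mean zero whenever $z_{j,t}$ has law $\widehat D_j$ given the past and $z_{-j,t}$. This is the case after her suspension.
Up to her suspension, her balances lie in $[-B-1,B+1]$.
So, under any strategies, every account has an expected final balance in $[-B-1,B+1]$.

(a) The accounts of a truthful player $i$ are martingales.
By the maximal Azuma--Hoeffding inequality, she is suspended with probability at most $2(n+\kappa)e^{-B^2/(2T)}=1/T$.
Hence $\E U_i\ge\E\sum_tu_i(z_t)-1$.
By telescoping, $u_i(z)=f_n(D_i)+\sum_j\gamma^{j\to i}(z)$.
Therefore $\E U_i\ge Tf_n(D_i)-n(B+1)-1$.

(b) Whether or not they are suspended, the other players have $z_{-i,t}\sim\prod_{j\ne i}\widehat D_j$, independently of $(v_{i,t},z_{i,t})$.
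Let $(v,z)$ be the pair $(v_{i,t},z_{i,t})$ in a uniformly random period. Then $v\sim D_i$ and
\[
 \E U_i=T\,\E\big[v\cdot x_{\widehat D_i}(z)\big].
\]
By the bound on the frequency accounts, the law of $z$ is within total variation distance $\kappa(B+1)/T$ of $\widehat D_i$.
So we can couple $(v,z)$ with some $z'\sim\widehat D_i$ such that $\P(z\ne z')\le\kappa(B+1)/T$.
Since $v\cdot x_{\widehat D_i}(\cdot)\in[0,1]$, we get $\E U_i\le T\,\E[v\cdot x_{\widehat D_i}(z')]+\eps$.

Now take $n$ independent copies of $(v,z')$, and apply the symmetric rule behind $x_{\widehat D_i}$ to the copies of $z'$.
This assigns the goods to $n$ players whose true prior is $D_i$, with expected welfare $n\,\E[v\cdot x_{\widehat D_i}(z')]$.
That welfare is at most $w_n(D_i)$, which proves (b).
\end{proof}

\begin{Note}
For arbitrary priors on $[0,1]^M$, let $\Theta=\{0,\frac1h,\dots,1\}^M$, and let truthful players round their values down and report the law of the rounded vector.
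This costs at most $T/h$ in \textup{(a)}.
Part \textup{(b)} is unchanged, since its proof does not use that $D_i$ is supported on $\Theta$.
Letting $h$ grow slowly with $T$ makes both errors $o(T)$, uniformly in the priors.
\end{Note}

\section{Open questions}

With different goods, the fair floor can be far from efficient. If $n$ players always want $n$ different goods, then each floor is only $1/n$ of what the player could receive.
By the optimality of the floor, every anonymous prior-free guarantee has this gap.
Our first mechanism uses the surplus under truthful play, while the second discards it.

\begin{Question}
How much of the surplus above the fair floors can a transfer-free mechanism keep, if truthfulness must be an approximate equilibrium at every profile of priors?
\end{Question}

\begin{Question}
What fraction of the fair floor is always feasible for gross substitutes valuations? By Example~\ref{exa:gs}, it is at most $6/7$.
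\end{Question}

\begin{Question}
For one good, \cite{Cs26} attains the fair floor with a first-price auction in virtual money. Does an equally simple auction attain it in matching markets?
\end{Question}

\appendix

\section{Proofs of the quantitative bounds}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:ideal}]
The vector $n\,\E[x_D(v)]$ is the expected indicator vector of the set of assigned goods. So $x_D$ is admissible in the definition of $v^\star(D)$, and $f_n(D)\le v^\star(D)$.

For the lower bound, fix an admissible $x$.
Let each of $n$ independent players with prior $D$ request at most one good, choosing $e$ with probability $x(v)_e$.
For $s\ge0$ and $A\subseteq M$, put
\[
 y_s(A)=n\sum_{e\in A}\E\big[x(v)_e\,\one\{v(e)>s\}\big].
\]
By admissibility, $y_s(A)\le r(A)$, where $r$ is the rank function of $\F$.

Let $S_k(s)$ be the set of goods that the first $k$ players request with a value above $s$.
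The next player increases its rank with conditional probability
\[
 \tfrac1n\,y_s\big(M\setminus{\rm span}\,S_k(s)\big)\ge\tfrac1n\big(y_s(M)-r(S_k(s))\big).
\]
By induction, $\E\,r(S_n(s))\ge\big(1-(1-1/n)^n\big)\,y_s(M)$.
Granting the requests greedily in decreasing order of value gives welfare $\int_0^\infty r(S_n(s))\dd s$.
Since $\int_0^\infty y_s(M)\dd s=n\,\E[v\cdot x(v)]$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For each integer $r$ and prior $D$, consider the target that equals $f_r(D)$ at $(1/r,D)$ and zero elsewhere. It is universally feasible by \eqref{eq:drop}.
So a target $f$ as in the statement would satisfy $f(1/r,D)\ge(1-c/\sqrt{2k})\,f_r(D)$ for $r\in\{2k,4k\}$ and all $D$.

Let every player value all goods equally.
Take $k$ players with weight $\frac1{2k}$ and value $1$, and $2k$ players with weight $\frac1{4k}$ and ${\rm Bernoulli}(1/2)$ values.
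Put $\beta_k=\binom{2k}k4^{-k}$, so that
\[
 \E\min\{k,{\rm Binomial}(2k,1/2)\}=k-\tfrac k2\beta_k .
\]
The optimal welfare is $2k-\frac k2\beta_k$.
The floors $f_{2k}$ of the first group sum to $k$. The floors $f_{4k}$ of the second group sum to $\frac12(2k-k\beta_{2k})$.
So the floors sum to at most $2k$, and they exceed the welfare by $\frac k2(\beta_k-\beta_{2k})$.

The sequence $\beta_k$ is strictly decreasing and asymptotic to $1/\sqrt{\pi k}$. Hence the excess is at least $c'\sqrt k$ for all $k\ge1$, with an absolute constant $c'>0$.
Multiplying the floors by $1-c/\sqrt{2k}$ lowers their sum by at most $c\sqrt{2k}$.
For $c=c'/2$, the sum still exceeds the welfare, so $f$ is not universally feasible.
\end{proof}

\end{document}
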